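# Costly defense with migration on the ecological time scale: a cost–benefit rule and a coexistence phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an individual-based model in which carriers of a costly trait change the ecology of their deme, with the same consequences for carriers and non-carriers. Demes have sizes of order $N$, the cost is $\alpha/N$, and all species migrate on a $d$-dimensional torus at rates independent of $N$. For a general ecology with linearly stable equilibria, we prove that the trait frequency follows a reaction–diffusion equation. In this equation the cost is opposed by an explicit benefit $B(x)$, which is generated by demographic noise. We also find the asymptotic invasion probability of a single carrier. For the predator–prey model of Hutzenthaler, Jordan and Metzler, this gives the phase diagram at large finite $N$. There $B$ is strictly decreasing, so a phase of coexistence lies between fixation and extinction. As the migration rates tend to zero, $B$ converges to their threshold $\beta$.

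## 1 Introduction

An animal that gives an alarm call pays for a service from which its neighbors also profit. Within any one group such a trait is selected against. By Hamilton's rule it can spread nevertheless if its cost is smaller than its benefit weighted by relatedness (Hamilton, 1964). In a spatial population the terms of this rule are hard to determine. Limited dispersal makes neighbors both relatives and competitors, and for fixed deme sizes the two effects can cancel (Wilson et al., 1992; Taylor, 1992). The outcome therefore depends on how the trait changes local population sizes, and on how these changes interact with migration.

Hutzenthaler, Jordan and Metzler (2022) studied this question for prey that defend their deme against predators; see also Hutzenthaler and Metzler (2021). They take two limits. First, the deme size $N$ tends to infinity with migration rates of order $1/N$, so that migration is much slower than the ecological dynamics. Second, the number of demes tends to infinity under uniform migration. In the resulting mean-field equation, defenders fix if their cost $\alpha$ is below an explicit constant $\beta$, and they die out if $\alpha>\beta$. Simulations by Jordan et al. (2025) support this rule for other migration patterns when the time scales are separated. They also show that the threshold moves when the time scales are not separated.

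In this article we find the rule for migration as fast as the ecological dynamics. We work with the individual-based process on a lattice of any dimension, and we allow any finite number of interacting species. The constant $\beta$ is replaced by a function $B(x)$ of the defender frequency, given in (2.2). Our main results are the following.

* The defender frequency follows a reaction–diffusion equation with selection coefficient $B(x)-\alpha$ (Theorem 2.2).
* If $B-\alpha$ changes sign at most once, and then from positive to negative, it decides between fixation, coexistence and extinction at finite $N$ (Theorem 2.3).
* A single defender invades with probability asymptotic to $(B(0)-\alpha)/(Nb(0))$ when $\alpha<B(0)$. Here $b(0)$ is the birth rate of the residents (Theorem 2.4).
* In the predator–prey model, $B$ is strictly decreasing for every positive prey migration rate. Thus there is always an interval of costs for which both types coexist (Theorem 2.5).

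Diminishing returns are known to promote coexistence (Sibly and Curnow, 2011). Here they are not assumed. They arise from migration, and they disappear in the slow-migration limit.

That demographic noise can favor a costly trait which raises the carrying capacity was shown for single demes and for rare migration by Houchmandzadeh and Vallade (2012) and Constable et al. (2016). The closest precursor of Theorem 2.2 is Hallatschek (2011), who derived a Fisher equation with noise-induced selection by a formal expansion. Selection gradients for traits of small effect were computed by Lehmann et al. (2006) for variable deme sizes, and by Mullon et al. (2023) for lattices of fixed-size demes with environmental feedback. In our setting the ecological effect of the trait is of order one. Reaction–diffusion limits have been used to derive phase diagrams by Durrett and Neuhauser (1994) and Cox et al. (2013); see González Casanova and Yang (2026) for stochastic limit equations. In those works the reaction comes from a selective perturbation of the rates. Here the benefit comes from correlations of order $1/N$ in a dynamics that treats both types alike. We are not aware of an earlier rigorous derivation of such a term in a spatially extended population.

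Our proof uses neither duality nor monotonicity of the particle system. We construct a nonlinear local observable that the deterministic dynamics conserves to second order, and its Itô correction is the benefit. This is a spatial counterpart of the reduction of Katzenberger (1991), carried out with perturbed test functions (Papanicolaou et al., 1977). The weighting by the squared density that appears in it is familiar from hybrid zones (Barton, 1979).

All results concern finite tori, which may be as large as a stretched exponential in $N$, and initial states near ecological equilibrium. On a finite torus coexistence can only be metastable, and we prove it for stretched exponential times. We do not treat the critical costs, or the limit $t\to\infty$ on the infinite lattice.

Section 2 states the model and the results. Section 3 derives the reaction–diffusion equation. Sections 4 and 5 treat the long-term behavior and the invasion of a single defender. Section 6 applies the results to the predator–prey model.

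### 1.1 Notation

Let $m$ be a symmetric probability distribution on $\mathbb Z^d$ with $m(0)=0$ whose support $\mathcal Y$ is finite and generates $\mathbb Z^d$. We write
$$\nabla_yv(i)=v(i+y)-v(i),\qquad |\nabla v|=\max_{y\in\mathcal Y}|\nabla_yv|,\qquad \Delta=\sum_ym(y)\nabla_y .$$
The Fourier symbol of $-\Delta$ is $\mu(k)=\sum_ym(y)(1-\cos k\cdot y)$. Angle brackets $\langle\cdot\rangle$ denote the average over $k\in[-\pi,\pi]^d$, so $\langle\mu\rangle=1$. The supremum norm is $\|\cdot\|$.

Constants $c,C>0$, including those in $O(\cdot)$, depend only on the model unless a further dependence is indicated. All statements are for sufficiently large $N$.

## 2 Main results

### 2.1 Model

The demes form the torus $\mathcal D=\mathbb Z^d/L\mathbb Z^d$. We identify functions on $\mathcal D$ with periodic functions on $\mathbb Z^d$. The side length $L$ and the time horizon $t_N$ satisfy
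$$N^{1/2}\le L\le \exp(N^{1/2000}),\qquad t_N=\exp(N^{1/1000}).$$
We have not optimized the exponents.

There are species $0,\dots,S$, and species $0$ consists of defenders and non-defenders. Let $NZ_t^s(i)$ be the number of individuals of species $s$ in deme $i$ at time $t$. Put $H=Z^0$, and let $F_t(i)$ be the fraction of defenders within species $0$, with $F=0$ if $H=0$. Each individual of species $s$ in deme $i$

* produces an offspring of its own type at rate $r_s^+(Z(i),F(i))$,
* dies at rate $r_s^-(Z(i),F(i))$,
* moves to deme $i+y$ at rate $\kappa_sm(y)$.

In addition, defenders die at rate $\alpha_1/N$ and non-defenders at rate $\alpha_2/N$. The cost of defense is $\alpha=\alpha_1-\alpha_2$. The main case is $\alpha_2=0$, but allowing both rates makes the class of models symmetric in the two types.

We assume $\kappa:=\kappa_0>0$ and put
$$\Lambda=\operatorname{diag}(\kappa_0,\dots,\kappa_S),\qquad G_s(z,x)=z_s\big(r_s^+(z,x)-r_s^-(z,x)\big).$$

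**Assumption 2.1.** There is a smooth curve $z_*\colon[0,1]\to(0,\infty)^{S+1}$ with $G(z_*(x),x)=0$, and the rates are smooth near the points $(z_*(x),x)$. The birth rate $b(x)=r_0^+(z_*(x),x)$ is positive. With $J(x)=D_zG(z_*(x),x)$, all eigenvalues of $J(x)-\mu(k)\Lambda$ have negative real part, for all $x$ and $k$.

So the equilibrium is linearly stable, also against spatial perturbations. We write $h(x)=z_*^0(x)$ for the equilibrium density of species $0$.

We call a deterministic initial state *admissible* if
$$\|Z_0-z_*(F_0)\|+\|\nabla F_0\|\le N^{-0.495}.\tag{2.1}$$
This includes the rounding of any Lipschitz frequency profile on the spatial scale $\sqrt N$, at ecological equilibrium. We single out two kinds of admissible states.

* **(P)** For a fixed $\zeta_0>0$, each of the two types has frequency at least $\zeta_0$ on some ball of radius $\zeta_0\sqrt N$.
* **(M)** There is exactly one defender.

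### 2.2 Reaction–diffusion equation for frequencies of defenders

We define the *benefit of defense* by
$$B(x)=\frac{2}{h(x)^2}\Big\langle\big(b(x)+\kappa\mu\big)\Big[\big(\mu(\Lambda+\kappa)-J(x)\big)^{-1}\partial_xG(z_*(x),x)\Big]_0\Big\rangle ,\tag{2.2}$$
where $[\cdot]_0$ is the component of species $0$. The inverse exists by Assumption 2.1.

Formula (2.2) can be read as Hamilton's rule, one Fourier mode at a time. The variance of a mode of $F$, which measures relatedness, is $x(1-x)(b+\kappa\mu)/(Nh\kappa\mu)$. The resolvent gives the response of the density to this mode. The factor $2\kappa\mu/h$ converts excess density into net export of individuals. The product of these three factors averages to $x(1-x)B(x)/N$.

Put $\phi(x)=\int_0^xh(y)^2\,dy$, and define $f$ on $[0,\phi(1)]$ by
$$f(\phi(x))=h(x)^2\,x(1-x)\big(B(x)-\alpha\big).$$
Let $\Phi_t$ be the solution map, for measurable data $\mathbb R^d\to[0,\phi(1)]$, of
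$$\partial_tu=\kappa\mathcal Au+f(u),\qquad \mathcal A=\tfrac12\sum_ym(y)(y\cdot\partial_\xi)^2.\tag{2.3}$$
The rescaled frequency field is $u_t^N(\xi)=\phi\big(F_{Nt}(\lfloor\sqrt N\xi\rfloor)\big)$.

**Theorem 2.2.** *Let Assumption 2.1 hold and let the initial state be admissible. There is an event $\Omega_N$ of probability at least $1-1/t_N$ on which $\|Z_t-z_*(F_t)\|\le N^{-0.49}$ for all $t\le t_N$ and, for every fixed $T$,*
$$\big\|u^N_{s+t}-\Phi_tu_s^N\big\|\le C_TN^{-1/5}\qquad\text{for all } s\ge0,\ 0\le t\le T,\ N(s+t)\le t_N.\tag{2.4}$$

### 2.3 Long-term behavior and invasion

Suppose that $\alpha\notin\{B(0),B(1)\}$ and that, for some $x_*\in[0,1]$,
$$B>\alpha\ \text{ on }[0,x_*),\qquad B<\alpha\ \text{ on }(x_*,1].\tag{2.5}$$
Fix $\zeta>0$ and define the event $E(T)$ as follows.

* If $x_*=0$: no defender is alive at time $T$.
* If $x_*=1$: no non-defender is alive at time $T$.
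* If $0<x_*<1$: $|F_t(i)-x_*|\le\zeta$ for all demes $i$ and all $t\in[T,t_N]$.

**Theorem 2.3.** *Let Assumption 2.1 and (2.5) hold, and let the initial state be of kind* (P). *There is a constant $C'=C'(\zeta,\zeta_0)$ such that*
$$\mathbb P\Big[E\big(C'(\sqrt N\,L+N\log N)\big)\Big]\ge1-O(N^{-2}).$$

**Theorem 2.4.** *Let Assumption 2.1 hold, let the initial state be of kind* (M), *and put $T_N=N^5L^d$.*

1. *If $\alpha>B(0)$, then defenders are alive at time $T_N$ with probability $O(N^{-2})$.*
2. *If $\alpha<B(0)$, then*
$$\mathbb P[\text{defenders are alive at time }T_N]=\frac{B(0)-\alpha+o(1)}{N\,b(0)} .$$
*If (2.5) also holds, then the conditional probability of $E(T_N)$ given this event tends to $1$.*

Part 2 is Haldane's formula (Haldane, 1927), with a selective advantage that is induced by noise.

### 2.4 The predator–prey model

We now take the transition rates of Hutzenthaler et al. (2022), without the immigration that they add for technical reasons. With prey density $H$ and predator density $P$, these are
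$$r_H^+=g_H+\lambda,\qquad r_H^-=g_H+\tfrac\lambda KH+\delta P,\qquad r_P^+=g_P+(\eta-\rho x)H,\qquad r_P^-=g_P+\nu+\gamma P .$$
Here $\lambda,K,\delta,\nu,\gamma,\alpha,\kappa_H>0$, $0<\rho<\eta$ and $g_H,g_P,\kappa_P\ge0$. The only further assumption is $K\eta>\nu$, which says that predators can live on undefended prey.

Put $x_c=(K\eta-\nu)/(K\rho)$. For $x\in[0,1]$ with $x<x_c$, the equilibrium densities are
$$h(x)=\frac{K(\delta\nu+\gamma\lambda)}{\lambda\gamma+\delta K(\eta-\rho x)},\qquad p_\infty(x)=\frac\lambda\delta\Big(1-\frac{h(x)}K\Big)>0,$$
and (2.2) becomes
$$B(x)=\left\langle\frac{2\delta\rho\,(g_H+\lambda+\kappa_H\mu)}{\delta\nu+\gamma\lambda+2\gamma\kappa_H\mu+(\kappa_H+\kappa_P)\,\mu\,\big(2\kappa_H\mu+\lambda h(x)/K\big)/p_\infty(x)}\right\rangle.\tag{2.6}$$
If $x_c\le1$, we set $B=0$ on $[x_c,1]$, and we require of initial states that $F_0\le x_c-\zeta_0$ for a fixed $\zeta_0>0$.

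**Theorem 2.5.** *The function $B$ is continuous, and it is strictly decreasing where it is positive. In particular $B(1)<B(0)$. For $\alpha\notin\{B(0),B(1)\}$ the conclusions of Theorems 2.3 and 2.4 hold, with $b(0)=g_H+\lambda$. Thus, from an initial state of kind* (P), *or after the successful invasion of a single defender, the following hold with probability tending to $1$.*

1. *If $\alpha<B(1)$, the defenders go to fixation.*
2. *If $B(1)<\alpha<B(0)$, both prey types and the predators coexist in every deme until time $t_N$. The defender frequency is uniformly close to the unique root $x_*$ of $B(x_*)=\alpha$.*

*If $\alpha>B(0)$, the defenders die out with probability tending to $1$ from both kinds of initial state.*

As $\kappa_H,\kappa_P\to0$, formula (2.6) converges for every $x<x_c$ to
$$\beta=\frac{2(g_H+\lambda)\delta\rho}{\delta\nu+\gamma\lambda},$$
which is the threshold of Hutzenthaler et al. (2022). Where $B$ is positive, it is strictly decreasing in $\kappa_P$, so mobile predators make defense less worthwhile. It tends to $0$ as $\kappa_H\to\infty$.

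If $K(\eta-\rho)\le\nu$, then $B(1)=0$ and phase 1 is empty. A defense strong enough to starve the predators is therefore held at an intermediate frequency, however cheap it is.

## 3 Convergence of the relative frequency of defenders

### 3.1 Setting

Let $\mathcal L$ be the generator. In Sections 3–5, $\delta\varphi$ denotes the increment of $\varphi$ in a transition, and
$$\Gamma(\varphi,\varphi')=\sum_{\text{transitions}}\text{rate}\cdot\delta\varphi\,\delta\varphi'.$$
Put
$$U=\phi(F),\qquad e=Z-z_*(F),\qquad \varepsilon=N^{-0.48},\qquad\varepsilon_1=N^{-0.49},\qquad\varepsilon_2=N^{-0.495}.$$
We use throughout that $\varepsilon^3\ll1/N\ll\varepsilon^2$.

A state is *regular* if $\|\nabla F\|\le2\varepsilon$ and $\|e\|\le2\varepsilon$. In a regular state the transitions that involve a given deme have total rate $O(N)$. Each of them affects at most two demes, which are neighbors, and changes $Z$, $F$ and $e$ by $O(1/N)$. Let
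$$\tau=\inf\{t:\|\nabla F_t\|>\varepsilon\text{ or }\|e_t\|>\varepsilon_1\}.$$
The state is regular up to and including time $\tau$.

To obtain exact extinction later, we need error terms that vanish with the defenders. We measure the local size of a function by
$$[v]_i=\sum_{y\in\mathbb Z^d}(1+|y|)^{-d-1}|v(i+y)|.$$
Then $\sum_i[v]_i^n\le C\sum_i|v(i)|^n$ for $n=1,2$, and $[\nabla F]_i\le C[F]_i$. Moreover
$$[v]_{i+y}\le C(1+|y|)^{d+1}[v]_i,\qquad |F(i+y)-F(i)|\le C(1+|y|)^{d+2}[\nabla F]_i.\tag{3.1}$$

A *form of type $ee\nabla F$* at $i$ is a sum
$$\sum c\big(F(i);y_1,y_2,y_3,y,s_1,s_2\big)\,e^{s_1}(i+y_1)\,e^{s_2}(i+y_2)\,\nabla_yF(i+y_3)$$
over $y_1,y_2,y_3\in\mathbb Z^d$, $y\in\mathcal Y$ and species $s_1,s_2$. The coefficient $c$ is independent of $N$ and smooth in its first argument. It and its derivatives decay faster than any power of $|y_1|+|y_2|+|y_3|$. The form is *constant* if $c$ does not depend on $F(i)$. Forms of other types are defined in the same way. For example, with
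$$\mathcal E(v,w)=\sum_ym(y)\,\nabla_yv\,\nabla_yw ,$$
the expression $\mathcal E(e^0,F)$ is a form of type $e\nabla F$.

On regular states we write $X\equiv X'$ if $X-X'$ is a sum of three kinds of terms:

* a constant form of type $ee\nabla F$;
* a *divergence* $\sum_{y\in\mathbb Z^d}\nabla_yj_y(i)$ with $\sum_y|y|\,\|j_y\|\le C\varepsilon^2$;
* a *negligible* term, meaning one of size $O\big(\varepsilon[\nabla F]_i^2+\varepsilon^3[F]_i\big)$.

Terms of size $\varepsilon^2[F]_i[\nabla F]_i$ or $\varepsilon[F]_i/N$ are negligible. We use the following three rules.

**(R1)** *Every form of type $ee\nabla F$ is $\equiv0$.* Replacing $F(i)$ by $0$ in the coefficient costs $O(\varepsilon^2[F]_i[\nabla F]_i)$.

**(R2)** *Every form of type $\nabla F$, divided by $N$, is $\equiv0$.* The same replacement has a negligible cost, and what remains is a divergence.

**(R3)** *In a form of type $e\nabla F$ or $\nabla F\nabla F$, the argument $F(i)$ of the coefficient may be moved to another site, and the two factors may be translated together.* The first change is negligible by (3.1). Translating the whole form changes it by a divergence. Since $m$ is symmetric, it follows that $\mathcal E(v,\Delta w)\equiv\mathcal E(\Delta v,w)$ inside such forms.

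### 3.2 Preliminaries

Let $p_t=e^{t\kappa\Delta}$ and $P_t=e^{t\kappa\mathcal A}$. On the torus,
$$\|\nabla_yp_t\|_1\le \frac C{\sqrt{1+t}},\qquad \|\Delta p_t\|_1\le\frac C{1+t},\qquad\|p_t\|_2^2\le\frac C{\sqrt{1+t}}+\frac CL,\qquad\int_0^\infty\|\nabla_yp_t\|_2^2\,dt\le C\tag{3.2}$$
for $y\in\mathcal Y$. The first three bounds are standard consequences of the local central limit theorem (Lawler and Limic, 2010, Chapter 2). The last follows by integrating $\frac d{dt}\|p_t\|_2^2=-\kappa\sum_ym(y)\|\nabla_yp_t\|_2^2$.

Write $\bar v(\xi)=v(\lfloor\xi\rfloor)$. The local central limit theorem also gives $\|\overline{p_tv}-P_t\bar v\|\le C(1+t)^{-1/2}\|v\|$. A first-moment estimate bounds the same quantity by $C(1+t)^{1/2}\|\nabla v\|$. Taking the geometric mean,
$$\|\overline{p_tv}-P_t\bar v\|\le C\big(\|v\|\,\|\nabla v\|\big)^{1/2}.\tag{3.3}$$

Let $S_t^x=e^{t(\Lambda\Delta+J(x))}$. By Assumption 2.1 and compactness, its symbol and each $k$-derivative of the symbol decay exponentially in $t$, uniformly in $x$ and $k$. Hence its kernel on $\mathbb Z^d$ satisfies, for every $n$,
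$$|S_t^x(y)|\le C_ne^{-ct}(1+|y|)^{-n}.\tag{3.4}$$

We also use Bernstein's inequality for martingales (van de Geer, 1995, Lemma 2.1). If $M_0=0$, the jumps of $M$ are at most $a$, and its predictable quadratic variation is at most $V$, then
$$\mathbb P\big[\sup|M|\ge y\big]\le2\exp\Big(-\frac{y^2}{2(V+ay)}\Big).\tag{3.5}$$

**Lemma 3.1.** *Consider a regular state and a deme $i$. Put $x=F(i)$ and evaluate $h,b,J,z_*'$ at $x$. Then*
$$\mathcal LF(i)=\kappa\Delta F(i)+\tfrac\kappa h\,\mathcal E(e^0,F)(i)+O\big([\nabla F]_i^2+\varepsilon^2[F]_i\big),\tag{3.6}$$
$$\begin{aligned}\mathcal Le(i)={}&(\Lambda\Delta+J)e(i)+(\Lambda-\kappa)z_*'\,\Delta F(i)+\mathsf q(e(i))+\mathsf c/N\\&+O\big(\varepsilon[\nabla F]_i+\varepsilon^2[F]_i+\varepsilon^3\big),\end{aligned}\tag{3.7}$$
*where $\mathsf q$ is a fixed quadratic map and $\mathsf c$ is a fixed vector.*

*Covariations vanish unless the two demes are equal or adjacent. For $y\in\mathcal Y\cup\{0\}$,*
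$$\Gamma\big(F(i),F(i+y)\big)=\frac{2x(1-x)}{Nh}\big((b+\kappa)1_{y=0}-\kappa m(y)\big)+\frac\ell N+O\Big(\frac{\varepsilon[F]_i}N\Big),\tag{3.8}$$
$$\Gamma\big(e(i),F(i+y)\big)=-z_*'\,\Gamma\big(F(i),F(i+y)\big)+\frac{\ell'}N+O\Big(\frac{\varepsilon[F]_i}N\Big),\tag{3.9}$$
$$\Gamma\big(e(i),e(i+y)\big)=N^{-1}\big(\Gamma_0(y)+O(\varepsilon+[F]_i)\big),\tag{3.10}$$
$$\sum_{\text{transitions}}\text{rate}\cdot|\delta F(i)|\le C[F]_i.\tag{3.11}$$
*Here $\ell,\ell'$ are forms of type $\nabla F$, and the $\Gamma_0(y)$ are fixed matrices. Finally,*
$$\mathcal LU(i)\equiv\kappa\Delta U(i)+\kappa h\,\mathcal E(e^0,F)(i)+\frac{x(1-x)}N\big(2(b+\kappa)h'-\alpha h^2\big),\tag{3.12}$$
$$\mathcal LU(i)=\kappa\Delta U(i)+O\big(\varepsilon\|e\|+1/N\big).\tag{3.13}$$

*Proof.* Let $n_i=NH(i)$. Leave aside the additional deaths at first. Given that a transition concerns an individual of species $0$ from deme $j$, that individual is a defender with probability $F(j)$. The increment of $Z$ does not depend on its type.

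A birth, death or emigration in deme $i$ thus gives $\delta F(i)$ mean $0$ and second moment $x(1-x)/(n_i\pm1)^2$. For an immigration from $j=i+y$, the means of $\delta F(i)$, $\delta F(i)^2$ and $\delta F(i)\,\delta F(j)$ are
$$\frac{\nabla_yF(i)}{n_i+1},\qquad\frac{x(1-x)+(1-2x)\nabla_yF(i)}{(n_i+1)^2},\qquad-\frac{F(j)(1-F(j))}{(n_i+1)(n_j-1)}.$$
Including the additional deaths, we obtain the exact formulas
$$\mathcal LF(i)=\kappa\sum_ym(y)\frac{H(i+y)}{H(i)+1/N}\nabla_yF(i)-\frac\alpha N\,\frac{n_i}{n_i-1}\,x(1-x),\tag{3.14}$$
$$\mathcal LZ^s(i)=\kappa_s\Delta Z^s(i)+G_s(Z(i),x)-1_{s=0}\,\frac{\alpha_1x+\alpha_2(1-x)}N\,H(i).$$

An event of a defender changes $F(i)$ by $O(1/N)$, and an event of a non-defender changes it by $O(x/N)$. This gives (3.11). In particular, the additional deaths and all third-order Taylor terms contribute only $O([F]_i/N^2)$ to covariations that involve $F(i)$.

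Near deme $i$ we have $Z=z_*(x)+O(\varepsilon)$, and both the birth rate and the death rate of species $0$ equal $b+O(\varepsilon)$. Summing the second moments above therefore gives (3.8). Only immigration contributes at leading order to $\Gamma(Z(i),F(i+y))$, and its contribution is a form of type $\nabla F$ divided by $N$, up to $O(\varepsilon[F]_i/N)$. This gives (3.9). By (3.11), $\Gamma(e,e)=\Gamma(Z,Z)+O([F]_i/N)$, and evaluating the rates at $(z_*(0),0)$ gives (3.10).

Equations (3.6) and (3.7) are Taylor expansions of the exact formulas. There $\mathsf q(v)=\frac12D_z^2G(z_*(0),0)[v,v]$, and the only nonzero component of $\mathsf c$ is $\mathsf c^0=-\alpha_2h(0)$.

For $U$ we have
$$\mathcal LU(i)=h^2\mathcal LF(i)+hh'\,\Gamma(F(i),F(i))+O([F]_i/N^2).$$
With $j=i+y$, Taylor expansion gives
$$h^2\frac{H(j)}{H(i)+1/N}=h\,h(F(j))+h\nabla_ye^0(i)-e^0(i)\nabla_ye^0(i)-\frac hN+O\big(\|e\|\,|\nabla F|(i)+\varepsilon^3\big),$$
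$$h\,h(F(j))\,\nabla_yF(i)=\nabla_yU(i)+O\big(|\nabla F|(i)^3\big).$$
The second identity is the reason for choosing $\phi'=h^2$. Inserting both into (3.14) gives (3.13). Using also (3.8), (R1) and (R2) gives (3.12). ∎

### 3.3 The populations stay close to equilibrium

**Lemma 3.2.** *For admissible initial states, $\mathbb P[\tau\le t_N]\le\exp(-N^{1/200})$.*

*Proof.* Let $M^U$ and $M^e$ be the martingale parts of $U$ and $e$, stopped at $\tau$. Consider the bounds
$$\sup_{n\le t\le n+1}\Big(\|M^U_t-M^U_n\|+\|M^e_t-M^e_n\|\Big)\le\varepsilon_2,\qquad\Big\|\int_n^{n'}\nabla_yp_{n'-r}\,dM_r^U\Big\|\le\varepsilon_2\tag{3.15}$$
for all integers $0\le n\le n'\le t_N$ and all $y\in\mathcal Y$.

At a fixed deme, each of these martingales has jumps $O(1/N)$ and predictable quadratic variation $O(1/N)$. For the second martingale this uses the last bound in (3.2). By (3.5) and a union bound, (3.15) fails with probability at most $CL^dt_N^2\exp(-cN^{0.01})$. We show that (3.15) implies $\tau>t_N$.

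Integration by parts and the first bound in (3.15) show that a stochastic convolution over at most one unit of time is $O(\varepsilon_2)$. So the second bound holds, with $C\varepsilon_2$, for real upper limits too. It also holds with $\Delta$ in place of $\nabla_y$.

Let $t\le\tau\wedge t_N$ and $T_0=N^{0.97}$. By (3.13), $\mathcal LU=\kappa\Delta U+Q$ with $\|Q\|\le C\varepsilon\varepsilon_1=CN^{-0.97}$ before $\tau$. Take $n=0$ if $t\le T_0$, and $n=\lfloor t-T_0\rfloor$ otherwise. Then
$$U_t=p_{t-n}U_n+\int_n^tp_{t-r}Q_r\,dr+\int_n^tp_{t-r}\,dM_r^U .$$
We estimate the first term by (2.1) when $t\le T_0$, and by (3.2) otherwise. This gives
$$\|\nabla U_t\|\le C\big(\varepsilon_2+T_0^{-1/2}+T_0^{1/2}N^{-0.97}\big)\le CN^{-0.485},$$
$$\|\Delta U_t\|\le C\big(\varepsilon_2+T_0^{-1}+N^{-0.97}\log N\big)\le C\varepsilon_2 .$$
Hence $\|\nabla F_t\|=o(\varepsilon)$. Since $\Delta U=h(F)^2\Delta F+O(\varepsilon^2)$, also $\|\Delta F_t\|\le C\varepsilon_2$. By (3.7),
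$$\mathcal Le(j)=\big(\Lambda\Delta+J(F(j))\big)e(j)+O(\varepsilon_2)\qquad\text{before }\tau\wedge t_N .$$

Fix $i$ and put $x=F_t(i)$. From $\mathcal LU=O(\varepsilon)$ and (3.15) we get
$$|F_r(j)-x|\le C\varepsilon\,(1+|j-i|+t-r)\qquad\text{for } r\le t.$$
All paths have finite variation, so variation of constants is valid pathwise for this random $x$:
$$e_t=S_t^xe_0+\int_0^tS_{t-r}^x\Big(\big(J(F_r)-J(x)\big)e_r+O(\varepsilon_2)\Big)dr+\int_0^tS^x_{t-r}\,dM_r^e .$$
Evaluate this at $i$. By (3.4), the first two terms are $O(\varepsilon_2+\varepsilon\varepsilon_1)$. Integration by parts on each unit interval, with (3.4) and (3.15), shows that the last term is $O(\varepsilon_2)$. Thus $\|e_t\|=o(\varepsilon_1)$.

If $\tau\le t_N$, these bounds at $t=\tau$ contradict the definition of $\tau$. ∎

### 3.4 The corrector

The term $\mathcal E(e^0,F)$ in (3.12) is typically of order $1/N$, and so it matters on the time scale $N$. We remove it by a small change of $U$.

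Let $R_x$ be the convolution operator whose symbol $\hat R_x$ is row $0$ of $(\mu(\Lambda+\kappa)-J(x))^{-1}$. This symbol is smooth in $(x,k)$, so the kernel of $R_x$ and its $x$-derivatives decay faster than any power. By construction,
$$R_x\big((\Lambda+\kappa)\Delta+J(x)\big)e=-e^0 .\tag{3.16}$$
Put $V_x=R_x(\Lambda-\kappa)z_*'(x)$, and define
$$\chi(x;i)=\kappa h(x)\,\mathcal E(R_xe,F)(i)-\tfrac12h(x)\,\mathcal E(V_xF,F)(i),\qquad\chi(i)=\chi(F(i);i).$$
This is the sum of a form of type $e\nabla F$ and a form of type $\nabla F\nabla F$. In particular $\chi(i)=O(\varepsilon[\nabla F]_i)$.

**Proposition 3.3.** *In regular states,*
$$\mathcal L(U+\chi)(i)\equiv\kappa\Delta U(i)+\tfrac1Nf(U(i)).$$

*Proof.* *Step 1: the argument $x$ may be frozen.* We have $\partial_x\chi=O(\varepsilon[\nabla F]_i)$ and $\partial_x^2\chi=O(\varepsilon^2)$. One transition changes $\partial_x\chi$ by $O(\varepsilon/N)$. By (3.11), the changes of the argument $x=F(i)$ therefore contribute
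$$\partial_x\chi\cdot\mathcal LF(i)+O(\varepsilon[F]_i/N)$$
to $\mathcal L\chi(i)$. This is negligible by (3.6).

For fixed $x$, the function $\chi(x;i)$ is a homogeneous quadratic polynomial in $(e,F)$. Its image under $\mathcal L$ is thus exactly the sum of drift terms and covariation terms. We drop the index $x$.

*Step 2: drift terms.* These are
$$\kappa h\big(\mathcal E(R\mathcal Le,F)+\mathcal E(Re,\mathcal LF)\big)-\tfrac h2\big(\mathcal E(V\mathcal LF,F)+\mathcal E(VF,\mathcal LF)\big).$$
Insert (3.6) and (3.7). The constant $\mathsf c/N$ has zero gradient. The term $\mathsf q(e)$, and the product of $Re$ with the second term of (3.6), give forms of type $ee\nabla F$ up to negligible errors. All other nonlinear terms and all remainders are negligible. By (R3), the coefficients $J$ and $z_*'$ in (3.7) may be evaluated at $x$, and $\Delta$ may be moved to the first argument of $\mathcal E$.

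The drift terms are therefore $\equiv$
$$\kappa h\,\mathcal E\big(R((\Lambda+\kappa)\Delta+J)e,F\big)+\kappa h\,\mathcal E(V\Delta F,F)-\kappa h\,\mathcal E(V\Delta F,F).$$
By (3.16) this equals $-\kappa h\,\mathcal E(e^0,F)$, which cancels the second term of (3.12).

*Step 3: covariation terms.* Insert (3.8) and (3.9), and replace each $F(j)$ in their leading terms by $x$. By Taylor expansion and (3.1), this changes the result by $1/N$ times a form of type $\nabla F$, plus a negligible term. These errors, and the terms $\ell/N$ and $\ell'/N$, are $\equiv0$ by (R2).

Pairs of sites that are adjacent only through periodicity contribute $O(L^{-10}[F]_i/N)$, because the kernels decay rapidly. This is negligible since $L\ge\sqrt N$. So we may compute on $\mathbb Z^d$.

The leading term of (3.8) has symbol $2x(1-x)(b+\kappa\mu)/(Nh)$. Also $\sum_ym(y)|e^{\mathrm ik\cdot y}-1|^2=2\mu$. By Parseval's identity, the covariation terms are $\equiv$
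$$\frac{2x(1-x)}{Nh}\Big\langle2\mu\,(b+\kappa\mu)\,\hat R\,\big(-\kappa h-\tfrac h2(\Lambda-\kappa)\big)z_*'\Big\rangle=-\frac{2x(1-x)}N\big\langle(b+\kappa\mu)\,\hat R\,\mu(\Lambda+\kappa)z_*'\big\rangle .$$

Differentiating $G(z_*(x),x)=0$ gives $Jz_*'=-\partial_xG$. Hence
$$\hat R\,\mu(\Lambda+\kappa)z_*'=h'+\hat RJz_*'=h'-\hat R\,\partial_xG .$$
Since $\langle\mu\rangle=1$, the covariation terms are $\equiv$
$$\frac{x(1-x)}N\big(h^2B(x)-2(b+\kappa)h'\big).$$
Adding this to (3.12) completes the proof. ∎

### 3.5 Proof of Theorem 2.2

Put $\tilde U=U+\chi$. Then $\|\tilde U-U\|\le C\varepsilon^2$, and $\Delta\chi$ is a divergence. Proposition 3.3 gives
$$\mathcal L\tilde U=\kappa\Delta\tilde U+\tfrac1Nf(U)+(\text{divergence})+O(\varepsilon^3).$$

Let $\tilde M$ be the martingale part of $\tilde U$, stopped at $\tau$. A transition at deme $j$ changes $\tilde U(i)$ by at most $w(i-j)/N$, where $\|w\|_1\le C$. Let $n\le n'\le(n+N+1)\wedge t_N$ be integers. At each deme, the stochastic integral $\int_n^{n'}p_{n'-r}\,d\tilde M_r$ has jumps $O(1/N)$ and predictable quadratic variation at most
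$$\frac CN\int_0^{N+1}\|p_r\|_2^2\,dr\le CN^{-1/2}.$$
By (3.5), all these integrals are at most $N^{-1/5}$ in absolute value, outside an event of probability $CL^dt_N^2\exp(-cN^{0.1})$. Let $\Omega_N$ be the event that this bound and (3.15) hold. Then $\mathbb P[\Omega_N]\ge1-1/t_N$, and $\tau>t_N$ on $\Omega_N$.

Apply Duhamel's formula on $[n,n']$. By (3.2), $p_r$ maps a divergence to a function of size $O(\varepsilon^2(1+r)^{-1/2})$. The error terms in the drift thus contribute
$$O\big(\varepsilon^2\sqrt N+\varepsilon^3N\big)=O(N^{-0.44}).$$
The field $U$ changes by $O(\varepsilon)$ in one unit of time, so we may pass from integer to real times. On $\Omega_N$, for $0\le s\le t\le(s+N)\wedge t_N$,
$$\Big\|U_t-p_{t-s}U_s-\frac1N\int_s^tp_{t-r}f(U_r)\,dr\Big\|\le CN^{-1/5}.$$

By (3.3), replacing $p$ by $P$ costs $O(\varepsilon^{1/2})=O(N^{-0.24})$. After rescaling, $u^N$ therefore satisfies the integral form of (2.3) up to $CN^{-1/5}$ on every time interval of length at most $1$. Since $f$ is Lipschitz, Gronwall's lemma gives (2.4) for $T=1$. The map $\Phi_t$ is $e^{Ct}$-Lipschitz in the supremum norm, so iteration gives (2.4) for every $T$. ∎

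## 4 Long-term behavior of the defender frequency

Exchanging the two types replaces $x$, $\alpha$ and $B(x)$ by $1-x$, $-\alpha$ and $-B(1-x)$. It leaves the conclusions of Theorem 2.2 unchanged. Every statement below therefore has a counterpart for non-defenders.

### 4.1 Lyapunov functions for a rare type

Theorem 2.2 says nothing about frequencies below $N^{-1/5}$. The next result applies down to a single defender. Put
$$\mathsf M=\sum_{i\in\mathcal D}F(i),\qquad\mathsf D=\sum_{i\in\mathcal D}\mathcal E(F,F)(i).$$

**Proposition 4.1.** *There are functions $W^+$ and $W^-$ of the state such that, in regular states, their jumps are $O(1/N)$ and*
$$\Big|W^\pm-\sum_iU(i)\Big|\le C\varepsilon\mathsf M,\tag{4.1}$$
$$\mathcal LW^+\le\frac1N\sum_if(U(i))+C\varepsilon^3\mathsf M,\qquad\mathcal LW^-\ge\frac1N\sum_if(U(i))-C\varepsilon^3\mathsf M,\tag{4.2}$$
$$\Gamma(W^\pm,W^\pm)=\frac{2b(0)h(0)^3}N\,\mathsf M\,\Big(1+O\big(\|F\|+\varepsilon^{1/2}\big)\Big).\tag{4.3}$$

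*Proof.* Sum Proposition 3.3 over $i$. The divergences and $\Delta U$ disappear, and we get
$$\mathcal L\sum_i(U+\chi)(i)=\frac1N\sum_if(U(i))+\mathsf T(e,e,F)+O(\varepsilon\mathsf D+\varepsilon^3\mathsf M).$$
Here the trilinear map $\mathsf T$ is the sum over $\mathcal D$ of a constant form of type $ee\nabla F$. We remove it by a second corrector,
$$\Xi=\int_0^\infty\mathsf T\big(S_r^0e,S_r^0e,p_rF\big)\,dr .$$
By (3.4), and since the moments of $p_r$ grow polynomially in $r$, $\Xi$ is again the sum over $\mathcal D$ of a constant form of type $ee\nabla F$. By (3.6) and (3.7),
$$\mathcal Le(i)=(\Lambda\Delta+J(0))e(i)+O\big([\nabla F]_i+\varepsilon[F]_i+\varepsilon^2\big),$$
$$\mathcal LF(i)=\kappa\Delta F(i)+O\big(\varepsilon[\nabla F]_i+\varepsilon^2[F]_i\big).\tag{4.4}$$

The contributions to $\mathcal L\Xi$ are as follows.

* The linear parts of the drifts give $\int_0^\infty\frac d{dr}\mathsf T(S_r^0e,S_r^0e,p_rF)\,dr=-\mathsf T(e,e,F)$.
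* The remainder of $\mathcal Le$ is multiplied by $O(\varepsilon[\nabla F]_i)$, and the remainder of $\mathcal LF$ by $O(\varepsilon^2)$. Both products are negligible.
* The covariation of the two factors $e$ multiplies $\nabla F$. The part $\Gamma_0/N$ of (3.10) gives a constant form of type $\nabla F$, whose sum over $\mathcal D$ is zero. The rest is negligible.
* The covariations of $e$ with $F$ give $O(\varepsilon\mathsf M/N)$, and simultaneous jumps of all three factors give $O(\mathsf M/N^2)$. Both bounds follow from (3.11).

So $W=\sum_i(U+\chi)(i)+\Xi$ satisfies
$$\mathcal LW=\frac1N\sum_if(U(i))+O(\varepsilon\mathsf D+\varepsilon^3\mathsf M).$$

It remains to absorb $\varepsilon\mathsf D$. We have $2\sum_iF(i)\Delta F(i)=-\mathsf D$. With (4.4), (3.11) and the Cauchy–Schwarz inequality, this gives
$$\mathcal L\sum_iF(i)^2\le-\kappa\mathsf D+C\varepsilon\sqrt{\mathsf M\mathsf D}+C\varepsilon^2\mathsf M\le-\tfrac\kappa2\mathsf D+C\varepsilon^2\mathsf M .$$
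For a sufficiently large constant $C_1$, the functions
$$W^\pm=W\pm C_1\varepsilon\sum_iF(i)^2$$
therefore satisfy (4.2). The bound (4.1) is immediate from the definitions.

A transition that involves deme $j$ changes $W^\pm-\sum_iU(i)$ by
$$O\Big([\nabla F]_j/N+\varepsilon\sum_i|\delta F(i)|\Big).$$
This bounds the jumps. With (3.11) and $[\nabla F]_j^2\le C\varepsilon[F]_j$, it also shows that this difference has quadratic variation rate $O(\varepsilon\mathsf M/N)$.

The quadratic variation rate of $\sum_iU(i)$ is
$$h(0)^4\sum_{i,j}\Gamma(F(i),F(j))+O\big((\|F\|+1/N)\,\mathsf M/N\big).$$
When we sum (3.8), the terms containing $\kappa$ cancel. The forms $\ell$ sum to $O(\varepsilon\mathsf M)$, as one sees by replacing $F(i)$ by $0$ in their coefficients. Hence
$$\sum_{i,j}\Gamma(F(i),F(j))=\frac{2b(0)}{Nh(0)}\,\mathsf M\,\big(1+O(\|F\|+\varepsilon)\big).$$
The Cauchy–Schwarz inequality now gives (4.3). ∎

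By (4.1), $c\mathsf M\le W^\pm\le C\mathsf M$ in regular states. If a defender is alive in a regular state, then $\mathsf M\ge c/N$.

**Lemma 4.2.** *Let $x_1<1$ and suppose that $B<\alpha$ on $[0,x_1]$. With constants depending on $x_1$, for all $s\le t$,*
$$\mathbb P\big[\tau>t,\ \|F_r\|\le x_1\text{ for all }r\in[s,t],\ F_t\not\equiv0\big]\le CNL^de^{-c(t-s)/N}.$$

*Proof.* In regular states with $\|F\|\le x_1$ we have $\sum_if(U(i))\le-c\mathsf M$. Since $\varepsilon^3\ll1/N$, (4.2) gives $\mathcal LW^+\le-cW^+/N$. So $e^{c(r-s)/N}W_r^+$, $r\ge s$, is a nonnegative supermartingale until time $\tau$ or until $\|F\|$ exceeds $x_1$. It starts below $CL^d$. On the event in question $W_t^+\ge c/N$, and Markov's inequality gives the claim. ∎

### 4.2 Comparison with the reaction–diffusion equation

Equation (2.3) satisfies the comparison principle, and a linear change of coordinates turns $\kappa\mathcal A$ into the Laplacian. We use the hair-trigger theorem of Aronson and Weinberger (1978, Theorem 3.1). It states that if $f'(0)>0$ and $f>0$ on $(0,u_1)$, then every solution with values in $[0,\phi(1)]$ that is not identically zero satisfies $\liminf_{t\to\infty}u_t\ge u_1$, uniformly on bounded sets. In our case $f'(0)=B(0)-\alpha$.

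**Lemma 4.3.** *Let $\zeta>0$. The following hold on $\Omega_N$.*

1. *Let $x_1\in(0,1]$ and $B>\alpha$ on $[0,x_1)$. Suppose that at some time $s$ we have $F_s\ge\zeta$ on a ball of radius $\zeta\sqrt N$. Then $F_t\ge x_1-\zeta$ in all demes for all $t\in[s+C_{\zeta,x_1}\sqrt NL,\ t_N]$.*
2. *Let $x_1\in(0,1)$, $B(x_1)<\alpha$ and $F_0\le x_1$. Then $F_t\le x_1+\zeta$ in all demes for all $t\le t_N$.*

*Proof.* For part 1 we may assume that $\zeta<x_1/2$. Call a point $(\xi,s')$ *occupied* if $u^N_{s'}\ge\phi(\zeta)$ on the ball of radius $\zeta/2$ around $\xi$. By hypothesis there is an occupied point with $s'=s/N$.

Consider the solution of (2.3) that starts from $\phi(\zeta)$ times the indicator of the ball of radius $\zeta/2$. By the hair-trigger theorem there is a time $T$ after which this solution is at least $\phi(x_1-\zeta/2)$ on the concentric ball of radius $2$.

Let $(\xi,s')$ be occupied and $t\in[T,2T]$. By comparison and (2.4), $u^N_{s'+t}\ge\phi(x_1-\zeta)$ on the ball of radius $2$ around $\xi$. In particular $(\xi',s'+t)$ is occupied whenever $|\xi'-\xi|\le1$.

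By induction, $u^N_{s'+t}\ge\phi(x_1-\zeta)$ within distance $n$ of $\xi$ for all $t\in[nT,2nT]$, as long as $N(s'+t)\le t_N$. For $n\ge\sqrt d\,L/\sqrt N$ this ball covers the torus, and the intervals $[nT,2nT]$ cover a half-line. This proves part 1.

For part 2, note that $f(\phi(x_1))<0$. So $\Phi_t$ maps the constant $\phi(x_1)$ to a strictly smaller constant for every $t>0$. By comparison, (2.4) and induction, $u_n^N\le\phi(x_1)$ at all integer times $n\le t_N/N$. Between these times $u^N\le\phi(x_1)+CN^{-1/5}$. ∎

### 4.3 Proof of Theorem 2.3

We may assume that $\zeta\le\min(\zeta_0,1/2)$. If $x_*>0$, Lemma 4.3(1) gives $F_t\ge x_*-\zeta$ on $\Omega_N$ for $t\in[C_\zeta\sqrt NL,t_N]$. If $x_*<1$, its counterpart for non-defenders gives $F_t\le x_*+\zeta$ for the same times. This proves the theorem when $0<x_*<1$.

If $x_*=0$, then $B<\alpha$ on $[0,1]$, and $\|F_t\|\le1/2$ for these times. Apply Lemma 4.2 with $s=C_\zeta\sqrt NL$ and $t=s+C_2N\log(NL)$. For a large constant $C_2$, defenders are alive at time $t$ with probability $O(N^{-2})$. Since
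$$N\log L\le N\log\sqrt N+\sqrt NL ,$$
the time $t$ has the stated order. The case $x_*=1$ follows by exchanging the types. ∎

## 5 Invasion of a single defender

In this section we prove Theorem 2.4. Note that $T_N\le t_N$.

**The case $\alpha>B(0)$.** Choose $x_1\in(0,1/2)$ with $B<\alpha$ on $[0,2x_1]$. By Lemma 4.3(2), $\|F_t\|\le2x_1$ on $\Omega_N$ for all $t\le t_N$. Lemma 4.2 then gives part 1.

**The case $\alpha<B(0)$.** Put
$$\theta_*=\frac{B(0)-\alpha}{b(0)h(0)},$$
and fix $0<\theta_-<\theta_*<\theta_+$. In regular states with $\|F\|\le\zeta$,
$$\sum_if(U(i))=h(0)^2\,\mathsf M\,\big(B(0)-\alpha+O(\zeta)\big).$$
Since the jumps of $W^\pm$ are $O(1/N)$, for fixed $\theta>0$ we have
$$\mathcal Le^{-\theta W^\pm}=e^{-\theta W^\pm}\Big(-\theta\,\mathcal LW^\pm+\tfrac{\theta^2}2\big(1+o(1)\big)\Gamma(W^\pm,W^\pm)\Big).$$
By (4.2) and (4.3) we can fix $\zeta>0$ so small that, in these states,
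$$\mathcal Le^{-\theta_-W^-}\le0,\qquad\mathcal Le^{-\theta_+W^+}\ge0,\qquad\mathcal LW^-\ge c\,\mathsf M/N .\tag{5.1}$$

Let $\varrho$ be the minimum of $\tau$ and the first time at which $F\equiv0$ or $\|F\|\ge\zeta$. Before $\varrho$ we have $\mathcal LW^-\ge c/N^2$, and $0\le W^-\le CL^d$ up to time $\varrho$. Dynkin's formula gives $\mathbb E[\varrho]\le CN^2L^d$. Hence
$$\mathbb P[\varrho>N^4L^d]=O(N^{-2}).$$
Define
$$A=\{\varrho\le N^4L^d,\ \|F_\varrho\|\ge\zeta\}.$$
By Lemma 3.2, outside an event of probability $O(N^{-2})$, either $A$ occurs or the defenders are extinct at time $\varrho\le N^4L^d$.

*The probability of $A$.* By (4.1), $W_0^\pm=(1+o(1))h(0)/N$. At extinction $W^-=0$, so the first inequality in (5.1) gives $\mathbb P[F_\varrho\equiv0]\le e^{-\theta_-W_0^-}$. Therefore
$$\mathbb P[A]\ge\frac{\theta_-h(0)+o(1)}N .\tag{5.2}$$

On $A$, regularity shows that $F_\varrho\ge\zeta/2$ in at least $c\zeta/\varepsilon$ demes. Thus $W_\varrho^+\ge c\zeta^2/\varepsilon$, which tends to infinity. The second inequality in (5.1) gives $\mathbb E[1-e^{-\theta_+W_\varrho^+}]\le\theta_+W_0^+$. Therefore
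$$\mathbb P[A]\le\frac{\theta_+h(0)+o(1)}N .\tag{5.3}$$

*The defenders persist on $A\cap\Omega_N$.* Since $\|u_0^N\|=O(1/N)$, (2.4) shows that $\varrho\ge N$ on this event. Hence $u^N_{\varrho/N}$ is within $CN^{-1/5}$ of $\Phi_1u^N_{\varrho/N-1}$. By heat kernel smoothing, the latter function has a Lipschitz constant that depends only on the model.

It follows that $F_\varrho\ge\zeta'$ on a ball of radius $\zeta'\sqrt N$, where $\zeta'>0$ depends only on $\zeta$ and the model. By Lemma 4.3(1), applied with a small $x_1$, defenders are present in all demes throughout $[T_N/2,t_N]$.

So the event that defenders are alive at time $T_N$ differs from $A$ by an event of probability $O(N^{-2})$. Letting $\theta_\pm\to\theta_*$ in (5.2) and (5.3) proves the formula in part 2.

*The outcome after invasion.* Suppose that (2.5) also holds, and let $\zeta''\in(0,1/2)$ be arbitrary. On $A\cap\Omega_N$, Lemma 4.3(1) gives $F_t\ge x_*-\zeta''$ for $t\in[T_N/2,t_N]$.

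If $x_*<1$, Lemma 4.3(2) with $x_1$ slightly above $x_*$ gives $F_t\le x_*+\zeta''$ for all $t\le t_N$. If $x_*=1$, we apply Lemma 4.2 to the non-defenders on the interval $[T_N/2,T_N]$. It shows that they survive on $A\cap\Omega_N$ with probability $O(N^{-2})$. Since $\mathbb P[A]$ is of order $1/N$, the conditional statement follows. ∎

## 6 Application to the predator–prey model

In this section we prove Theorem 2.5. Let $x\in[0,1]$ with $x<x_c$, and write $p=p_\infty(x)$. At the equilibrium $(h,p)$ we have $b=g_H+\lambda$ and
$$J=\begin{pmatrix}-\lambda h/K&-\delta h\\(\eta-\rho x)p&-\gamma p\end{pmatrix},\qquad\partial_xG=\begin{pmatrix}0\\-\rho hp\end{pmatrix}.$$
For every $\mu\ge0$, the matrix $J-\mu\Lambda$ has negative trace and positive determinant. So Assumption 2.1 holds if $x_c>1$.

**The formula for $B$.** The determinant of $\mu(\Lambda+\kappa_H)-J$ is
$$D=\big(2\kappa_H\mu+\lambda h/K\big)\big((\kappa_H+\kappa_P)\mu+\gamma p\big)+\delta hp\,(\eta-\rho x).$$
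The prey component of $(\mu(\Lambda+\kappa_H)-J)^{-1}\partial_xG$ equals $\delta\rho h^2p/D$. The formula for $h$ gives
$$h\big(\lambda\gamma/K+\delta(\eta-\rho x)\big)=\delta\nu+\gamma\lambda .$$
Hence $D/p$ is the denominator in (2.6), and (2.6) follows from (2.2).

**Monotonicity.** The function $h$ is strictly increasing, and $p_\infty$ is strictly decreasing. Also $\mu(k)>0$ for almost every $k$, and $\kappa_H>0$. So $B$ is strictly decreasing for $x<x_c$. If $x_c\le1$, then $p_\infty(x)\to0$ as $x\uparrow x_c$, and dominated convergence gives $B(x)\to0$. Thus $B$ is continuous on $[0,1]$, and (2.5) holds for every $\alpha>0$ outside $\{B(0),B(1)\}$.

If $x_c>1$, Theorems 2.3 and 2.4 apply directly.

**The case $x_c\le1$.** Here $x_*<x_c$, because $\alpha>0$. Choose
$$\max(x_*,x_c-\zeta_0)<x_1<x_2<x_c,$$
and a smooth map $\psi\colon[0,1]\to[0,x_c)$ with $0\le\psi'\le1$ and $\psi(x)=x$ on $[0,x_2]$. Replace $x$ by $\psi(x)$ in the birth rate of the predators.

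The modified model satisfies Assumption 2.1 with the curve $z_*\circ\psi$. By (2.2), its benefit function is $\psi'(x)B(\psi(x))$. This equals $B$ on $[0,x_2]$ and is at most $B(x_2)<\alpha$ on $[x_2,1]$. So the modified model satisfies (2.5) with the same $x_*$, and Theorems 2.3 and 2.4 apply to it.

By Lemma 4.3(2), with probability at least $1-1/t_N$, its defender frequencies stay below $x_2$ until time $t_N$. The original and the modified process can be coupled to coincide until a frequency exceeds $x_2$. The conclusions therefore carry over to the original model.

In both cases, Theorem 2.2 shows that the prey and predator densities stay within $N^{-0.49}$ of positive equilibrium values until time $t_N$. In particular the predators persist in every deme. ∎

## References

Aronson, D. G. and Weinberger, H. F. (1978). Multidimensional nonlinear diffusion arising in population genetics. *Adv. Math.* 30, 33–76.

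Barton, N. H. (1979). The dynamics of hybrid zones. *Heredity* 43, 341–359.

Constable, G. W. A., Rogers, T., McKane, A. J. and Tarnita, C. E. (2016). Demographic noise can reverse the direction of deterministic selection. *Proc. Natl. Acad. Sci. USA* 113, E4745–E4754.

Cox, J. T., Durrett, R. and Perkins, E. A. (2013). Voter model perturbations and reaction diffusion equations. *Astérisque* 349.

Durrett, R. and Neuhauser, C. (1994). Particle systems and reaction-diffusion equations. *Ann. Probab.* 22, 289–333.

González Casanova, A. and Yang, J. (2026). From individual-based models to general stochastic reaction diffusion equations. arXiv:2610.02669.

Haldane, J. B. S. (1927). A mathematical theory of natural and artificial selection, Part V. *Proc. Cambridge Philos. Soc.* 23, 838–844.

Hallatschek, O. (2011). Noise driven evolutionary waves. *PLoS Comput. Biol.* 7, e1002005.

Hamilton, W. D. (1964). The genetical evolution of social behaviour I. *J. Theor. Biol.* 7, 1–16.

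Houchmandzadeh, B. and Vallade, M. (2012). Selection for altruism through random drift in variable size populations. *BMC Evol. Biol.* 12, 61.

Hutzenthaler, M., Jordan, F. and Metzler, D. (2022). Costly defense traits in structured populations. *ALEA* 19. arXiv:1505.02154.

Hutzenthaler, M. and Metzler, D. (2021). Evolution of altruistic defence traits in structured populations. In *Probabilistic Structures in Evolution*, EMS Press.

Jordan, F., Hutzenthaler, M. and Metzler, D. (2025). Selection for altruistic defense in structured populations. *Theor. Popul. Biol.* 161, 13–24.

Katzenberger, G. S. (1991). Solutions of a stochastic differential equation forced onto a manifold by a large drift. *Ann. Probab.* 19, 1587–1628.

Lawler, G. F. and Limic, V. (2010). *Random Walk: A Modern Introduction.* Cambridge University Press.

Lehmann, L., Perrin, N. and Rousset, F. (2006). Population demography and the evolution of helping behaviors. *Evolution* 60, 1137–1151.

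Mullon, C., Peña, J. and Lehmann, L. (2023). Evolution of environmentally mediated social interactions under isolation by distance. TSE Working Paper 1476.

Papanicolaou, G. C., Stroock, D. and Varadhan, S. R. S. (1977). Martingale approach to some limit theorems. In *Papers from the Duke Turbulence Conference*, Duke Univ. Math. Ser. III.

Sibly, R. M. and Curnow, R. N. (2011). Selfishness and altruism can coexist when help is subject to diminishing returns. *Heredity* 107, 167–173.

Taylor, P. D. (1992). Altruism in viscous populations: an inclusive fitness model. *Evol. Ecol.* 6, 352–356.

van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Ann. Statist.* 23, 1779–1801.

Wilson, D. S., Pollock, G. B. and Dugatkin, L. A. (1992). Can altruism evolve in purely viscous populations? *Evol. Ecol.* 6, 331–341.
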